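\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\br}{\langle\eta\rangle}
\newcommand{\step}[1]{\smallskip\textbf{Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Capillary parabolic $p$-Laplacian equations]{Global Regularity and the Sharp Uniqueness Range for Parabolic $p$-Laplacian Equations with Capillary-Type Boundary Conditions}
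\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic $p$-Laplacian equation with the boundary condition $|Du|^{q-1}u_\nu=-\phi$. For all $p>1$ and $q\ge0$, and on every bounded $C^{2,\beta}$ domain, we construct a viscosity solution whose gradient is H\"older continuous up to the boundary, uniformly in time. No convexity, forcing term or smallness of $\phi$ is needed. We then show that viscosity solutions are unique for all $\phi\in C^{1,1}$ if and only if $p=2$ or $q<2(p-1)$. In the remaining range the hodograph transformation produces counterexamples in a ball. In particular, uniqueness for the Neumann problem with $C^{1,1}$ data holds for $p>3/2$ and fails for $1<p\le3/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t=\dv(|Du|^{p-2}Du)+f(x,u)&&\text{in }\Omega\times(0,\infty),\\
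&u(x,0)=u_0(x)&&\text{in }\Omega,\\
&|Du|^{q-1}u_\nu=-\phi(x)&&\text{on }\dO\times(0,\infty).
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded connected $C^{2,\beta}$ domain with inward unit normal $\nu$, and $p>1$, $q\ge0$. The values $q=1$ and $q=p-1$ give the Neumann and conormal conditions. For $q=0$ we mean the contact angle condition $u_\nu=-\phi|Du|$. Our standing assumptions are
\begin{gather}
f\in C^{1,\beta}_{\rm loc}(\Ob\times\R),\qquad f_z\le0,\qquad |f|+|D_xf|\le L,\label{f}\\
\phi\in C^{\beta}(\dO),\qquad\text{and}\quad\max|\phi|<1\ \text{ if }q=0.\label{phi}
\end{gather}
We call $u_0$ \emph{admissible} if $u_0\in C^{1,\beta}(\Ob)$, $\Delta_pu_0\in L^\infty(\Omega)$, and $u_0$ satisfies the boundary condition.

The closest earlier work is that of Gao, Yan and Zhou \cite{GYZ}. For strictly convex $\Omega$, $q>0$, $\phi\in C^2$ and smooth admissible $u_0$, they construct a Lipschitz viscosity solution of \eqref{P}. They prove spatial H\"older continuity of $Du$ up to the boundary when $q\in\{1,p-1\}$. They prove uniqueness when $p\ge2$ and either $q=1$ or $\phi$ has no zero. For $q=0$ they require $\|\phi\|_{C^2}$ to be small, and on non-convex domains they add a forcing term to the equation.

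Boundary regularity for the conormal problem is due to Lieberman \cite{L88,L90}. For equations modeled on $|Du|^\gamma F(D^2u)=f$ with linear Neumann or oblique conditions, see Patrizi \cite{Pa} and the recent papers \cite{BKK,BR,Hu}. Comparison principles with Neumann or nonlinear oblique conditions were established by Giga--Sato \cite{GS}, Barles \cite{Ba} and Ishii--Sato \cite{IS}. These allow singularities of mean curvature type, but not the unbounded singularity that occurs for $p<2$.

Our first result gives existence and regularity in the whole range.

\begin{theorem}\label{T1}
Assume \eqref{f} and \eqref{phi}. For each $u_0\in C(\Ob)$, problem \eqref{P} has a smallest and a largest viscosity solution. If $u_0$ is admissible, there is a viscosity solution $u$ that satisfies the boundary condition pointwise, and there are $\alpha\in(0,1)$ and $M$ such that
\begin{align*}
|u(x,t)-u(y,s)|&\le M(|x-y|+|t-s|),\\
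|Du(x,t)-Du(y,s)|&\le M\big(|x-y|^\alpha+|t-s|^{\frac\alpha{1+\alpha}}\big)
\end{align*}
for all $x,y\in\Ob$ and $s,t\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{f}, \eqref{phi} and one of the following:
\begin{itemize}
\item[(i)] $q<2(p-1)$ and $\phi\in C^{1,1}(\dO)$;
\item[(ii)] $p=2$;
\item[(iii)] $q>0$ and $\phi$ has no zero.
\end{itemize}
Then \eqref{P} has exactly one viscosity solution for each $u_0\in C(\Ob)$. The map $u_0\mapsto u(\cdot,t)$ preserves order and is a contraction in $C(\Ob)$.
\end{theorem}

One might expect uniqueness for all $p$ and $q$. This is false, and the range in (i) is optimal.

\begin{theorem}\label{T3}
Let $p\ne2$, $q>0$, $q\ne p-1$, let $\Omega$ be a ball, and let $f=0$. There are $\phi$ and $u_0\in C(\Ob)$ for which \eqref{P} has two different viscosity solutions. Here $\phi\in C^m$ for every real $m<q/(p-1)$, and $\phi\in C^{1,1}$ if $q\ge2(p-1)$. When $n=2$, one can take $u_0$ to be an admissible stationary solution.
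\end{theorem}

Thus \emph{uniqueness holds for all $\phi\in C^{1,1}$ if and only if $p=2$ or $q<2(p-1)$}. We also obtain the speed of solutions for large time.

\begin{corollary}\label{C}
Let $f=f(x)$. There are $\lambda\in\R$ and $W\in C^{1,\alpha}(\Ob)$ such that $W+\lambda t$ solves the equation and the boundary condition in \eqref{P}. In the cases of Theorem \ref{T2}, $\lambda$ is unique and $|u-W-\lambda t|\le\|u_0-W\|_\infty$.
\end{corollary}

For $\phi\in C^2$, the class used in \cite{GYZ}, our results leave only the endpoint $q=2(p-1)$, $p\ne2$, undecided. We do not know whether $\phi\in C^\infty$ restores uniqueness. We also do not optimize $\alpha$; for $q=1$, every exponent below the interior one is obtained in \cite{GYZ}.

Let us describe the proofs. The gradient estimate follows by blow-up, in the manner of Simon \cite{Si}, from a Liouville theorem in a half-space. That theorem combines a Bernstein function of the tangential gradient, as in Lieberman--Trudinger \cite{LT}, with an alternative like that of Jin--Silvestre \cite{JS}. Convexity is replaced by a compactness argument of the kind used by Barles--Da Lio \cite{BD}.

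For uniqueness we estimate the derivative of the regularized solution with respect to the regularization parameter, an idea found in Evans \cite{Ev}. The difficulty lies at the zeros of $\phi$. Simple zeros are handled by differentiating along $D\phi$. Near a double zero, the boundary data force a gradient of size at most $r^{2/q}$, while a bounded source produces $r^{1/(p-1)}$. This explains the threshold.

The counterexample is a $p$-harmonic function that oscillates along the boundary. Boundary layers of this type go back to Wolff \cite{Wo}, and we use the classical hodograph method \cite{Ar,IM}. Heuristically, the linearized equation describes a diffusion that is pressed against the boundary and carried into one point by oblique reflection; compare \cite{VW}.

Section 2 contains preliminaries, and Section 3 the elliptic gradient estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, respectively.

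\section{Preliminaries}

We write $d$ for the distance to $\dO$, $D_T$ for the tangential gradient, and $p'=p/(p-1)$. The notation $a\sim b$ means $cb\le a\le Cb$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The exponent $\beta$ may be decreased when convenient.

\subsection{The boundary condition}
For $q>0$, let $g(r,\cdot)$ be the inverse of the increasing bijection $y\mapsto(r^2+y^2)^{(q-1)/2}y$. Then $g(\lambda r,\lambda^q\psi)=\lambda g(r,\psi)$, and $g$ is smooth away from $(0,0)$. With $v^2=r^2+g^2$, implicit differentiation and homogeneity give
\begin{equation}\label{g}
v\sim r+|\psi|^{1/q},\qquad|\psi|\le v^q,\qquad g_\psi\sim v^{1-q},\qquad|\partial_r^jg|\le C_jr^{1-j}\quad(j\ge1).
\end{equation}
For $q=0$ put $g(r,\psi)=r\psi/\sqrt{1-\psi^2}$.

A \emph{parameter} is a triple $\pi=(\e,\phi,\delta)$ with $0\le\e\le1$ and $\phi,\delta\in C^\beta(\dO)$. We always keep $\phi,\delta$ in a bounded subset of $C^\beta$, and $\max|\phi|$ away from $1$ if $q=0$. Set $A_\e(\xi)=(\e^2+|\xi|^2)^{(p-2)/2}\xi$ and
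\[
G(x,\xi')=\begin{cases}g\big(\sqrt{\e^2+|\xi'|^2},\,\delta-\phi\big),&q>0,\\[2pt] g\big(\sqrt{\e^2+|\xi'|^2},\,-\phi\big)+\delta,&q=0.\end{cases}
\]
Then $G$ is strictly increasing in $\delta$. With $\beta_1=\beta/\max\{1,q\}$, we have for $j\ge1$
\begin{equation}\label{G}
\begin{gathered}
|G(x,0)|\le C,\qquad|D^j_{\xi'}G|\le C_j|\xi'|^{1-j},\\
|G(x,\xi')-G(y,\xi')|\le C(1+|\xi'|)|x-y|^{\beta_1}.
\end{gathered}
\end{equation}
The problem
\begin{equation}\label{Ppi}
u_t=\dv A_\e(Du)+f(x,u)\ \text{ in }\Omega,\qquad u_\nu=G(x,D_Tu)\ \text{ on }\dO
\end{equation}
reduces to \eqref{P} when $\e=\delta=0$.

\subsection{Notions of solution}
We use the definition of \cite{JLM,GYZ}. Test functions $\varphi$ are $C^2$ and satisfy $D\varphi(x,t)\neq0$ for $x\ne x_0$ near the contact point. A continuous $u$ is a \emph{viscosity subsolution} of \eqref{P} if $u(\cdot,0)\le u_0$ and the following holds. Whenever $\varphi$ touches $u$ strictly from above at $(x_0,t_0)$ with $t_0>0$, either
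\[
\liminf_{(x,t)\to(x_0,t_0),\ x\ne x_0}\big(\varphi_t-\Delta_p\varphi-f(x,u)\big)\le0,
\]
or $x_0\in\dO$ and $\varphi_\nu\ge G(x_0,D_T\varphi)$ at $(x_0,t_0)$, with $\e=\delta=0$. Supersolutions and solutions are defined accordingly.

A \emph{regular solution} of \eqref{Ppi} is a Lipschitz weak solution whose gradient $Du$ is continuous on $\Ob\times[0,\infty)$ and satisfies the boundary condition pointwise.

We use the following known results.
\begin{itemize}
\item[(F1)] In the interior, continuous viscosity solutions and continuous weak solutions of the equation in \eqref{P} coincide \cite{JLM,FZ}.
\item[(F2)] There is $\alpha_0>0$ such that weak solutions of $\dv A_\e(Du)=0$ in $B_R$ satisfy $\osc_{B_r}Du\le C(r/R)^{\alpha_0}(\sup_{B_R}|Du|+\e)$. Solutions of the Dirichlet problem with bounded right-hand side and $C^{1,\beta}$ data are bounded in some $C^{1,\beta'}(\Ob)$, uniformly in $\e\in[0,1]$ \cite{L88}.
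\item[(F3)] Let $u\in C^{1,\alpha}$ solve $\dv A(Du)=h\in C^\beta$ and $u_\nu=G(x,D_Tu)$. Wherever $A$ is smooth and elliptic, and $G$ is smooth in $\xi'$ and $C^{1,\beta}$ in $x$, $u$ is $C^{2,\beta}$ up to the boundary, with estimates. This is Schauder theory \cite{ADN,GT,LT}.
\item[(F4)] A densely defined $m$-accretive operator $\cA$ with resolvents $J_\tau=(I+\tau\cA)^{-1}$ generates the contraction semigroup $S(t)=\lim_jJ_{t/j}^j$ \cite{CL}. If the resolvents of a sequence of such operators converge pointwise to $J_\tau$, then their semigroups converge to $S(t)$, locally uniformly in $t$ \cite{BP}.
\end{itemize}

\subsection{Comparison with strict boundary inequality}

\begin{lemma}\label{strict}
Let $\e=0$. Let $u$ be a regular solution of \eqref{Ppi}, or let $\delta=0$ and $u$ be a viscosity solution of \eqref{P}. Let $O\subset\R^n$ be open, and let $b$ be a Lipschitz weak supersolution in $(\Omega\cap O)\times(t_1,t_2)$. Assume that $Db$ is continuous up to the boundary and $b_\nu<G(x,D_Tb)$ on $\dO\cap O$. If $u\le b$ for $t=t_1$ and on $\Ob\cap\partial O$, then $u\le b$ throughout. The analogous statement holds for subsolutions.
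\end{lemma}

\begin{proof}
Otherwise $u-b-\sigma/(t_2-t)$ has a positive maximum for some $\sigma>0$. By (F1) and the weak comparison principle, it is attained at some $(x_0,t_0)$ with $x_0\in\dO\cap O$ and $t_1<t_0<t_2$. If $u$ is regular, then $D_Tu=D_Tb$ and $u_\nu\le b_\nu$ there, a contradiction.

Let $u$ be a viscosity solution. Increase the normal component of $Db(x_0,t_0)$ slightly to get a vector $\xi\ne0$ with $\xi\cdot\nu<G(x_0,\xi_T)$. Then
\[
u(x,t)\le u(x_0,t_0)+\xi\cdot(x-x_0)+o(|x-x_0|)+C|t-t_0|.
\]
On the set $\{|x-x_0|\le r,\ d\le r/(2N),\ |t-t_0|\le r^{3/2}\}$ consider
\[
\varphi=\xi\cdot(x-x_0)+\eta\Big(d-\frac{Nd^2}r+\frac{|x-x_0|^2}r+\frac{(t-t_0)^2}{r^2}\Big).
\]
We have $|D\varphi-\xi|\le3\eta$. For small $\eta$ and $r$, it follows that $D\varphi\neq0$ and $\varphi_\nu<G(x,D_T\varphi)$. For large $N=N(n,p)$ we have $\Delta_p\varphi\le-c\eta/r$, while $|\varphi_t|\le2\eta r^{-1/2}$. So $\varphi_t-\Delta_p\varphi-f>0$ for small $r$.

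Where one of the three defining inequalities of the set is an equality, the bracket is at least $r/(4N)$. Hence, for small $r$, $u-\varphi$ has a local maximum at another point of the set. This contradicts the subsolution property.
\end{proof}

\begin{lemma}\label{stab}
A locally uniform limit of regular solutions $u_i$ with parameters $(0,\phi,\delta_i)$, $\delta_i\to0$, is a viscosity solution of \eqref{P}.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ violates the subsolution property at $(x_0,t_0)$. The line $x=x_0$ is removable, since $D\varphi$ is bounded and $n\ge2$. So for small $\eta>0$, $\varphi-\eta$ is a weak supersolution in a fixed small cylinder. It satisfies the strict boundary inequality for large $i$. As the contact is strict, Lemma \ref{strict} gives $u_i\le\varphi-\eta$ for small $\eta$ and large $i$. This is impossible at $(x_0,t_0)$. The supersolution property is symmetric.
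\end{proof}

\section{Global H\"older regularity of $Du$}

\subsection{A Liouville theorem}
Write $x=(x',x_n)$ and $Q_r=\{|x'|<r,\ 0\le x_n<r\}$. Let $\mathcal M^\pm$ be the Pucci operators with ellipticity constants $K^{-1},K$.

\begin{lemma}\label{liou}
Let $a(\xi)$ be symmetric with $K^{-1}I\le a\le KI$, and let $G(\xi')$ be $K$-Lipschitz. Assume that both are smooth for $\xi'\ne0$, with $|Da|+|D^2G|\le K/|\xi'|$. Let $U\in C^1(\overline{\R^n_+})$ satisfy
\[
\mathcal M^-(D^2U)\le0\le\mathcal M^+(D^2U)\ \text{ in the viscosity sense},\qquad U_n=G(D'U)\ \text{ on }x_n=0.
\]
On $\{D'U\neq0\}$, assume that $U$ is $C^2$ up to the boundary, is $C^3$ inside, and solves $a^{ij}(DU)U_{ij}=0$. There is $\alpha_*(n,K)>0$ such that $|DU|\le C(1+|x|)^{\alpha_*}$ implies that $U$ is affine.
\end{lemma}

\begin{proof}
Call an affine function $\ell$ \emph{compatible} if $\ell_n=G(D'\ell)$. Then $V=U-\ell$ satisfies the Pucci inequalities, and $|V_n|\le K|D'V|$ on $x_n=0$. All hypotheses except the growth bound are invariant under $U\mapsto U(R\,\cdot)/(RM)$, with $a$ and $G$ rescaled.

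\step1 Let $z\ge0$ satisfy $\mathcal M^-(D^2z)\le0$ in $Q_1$ and $z_n\le K|D'z|$ on $x_n=0$. Suppose $z\ge1$ on a subset of $Q_{1/2}$ of measure $\sigma$. We claim that $z\ge c(\sigma)>0$ in $Q_{1/2}$.

For small $\kappa$, the interior weak Harnack inequality \cite{CC} gives $z\ge c_1$ in $Q_{3/4}\cap\{x_n\ge\kappa\}$. For $|x_0'|\le1/2$, compare $z$ on $\{|x'-x_0'|\le1/8,\ x_n\le\kappa\}$ with
\[
b=c_1\Big(\frac14+\frac{x_n}{4\kappa}+\frac{x_n^2}{4\kappa^2}-64|x'-x_0'|^2\Big).
\]
If $\kappa$ is small, then $\mathcal M^-(D^2b)>0$ and $b_n>K|D'b|$. Also $b\le z$ on the top and on the side. Hence $b\le z$, which proves the claim. As usual, the claim yields uniform H\"older estimates for $V$ up to $x_n=0$.

\step2 Let $\varpi>0$ bound the oscillation of $V$ on each horizontal slice of $Q_1$. We claim that $\osc_{Q_1}V\le C\varpi$.

Minimize $V+\varpi(2|x'|^2-N(x_n+x_n^2))$ over $\overline{Q_1}\cap\{x_n\le t\}$. The minimum is not on the side, because moving to the axis lowers the value. For large $N$ it is neither interior nor on the bottom. So it is on the top, and $V(0)\ge V(0,t)-C\varpi$. The same holds for $-V$, and the claim follows.

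\step3 There are $\delta_0,\rho>0$ with the following property. Suppose $\ell$ is compatible, $|D'\ell|\ge1/2$, and $\osc_{Q_1}(U-\ell)\le\delta\le\delta_0$. Then some compatible $\tilde\ell$ satisfies
\[
|D\tilde\ell-D\ell|\le C\delta,\qquad\osc_{Q_\rho}(U-\tilde\ell)\le\rho^{3/2}\delta.
\]
Indeed, take a sequence of counterexamples with $\delta\to0$. By Step 1, the functions $(U-\ell)/\delta$, normalized at $0$, subconverge locally uniformly. At contact points with a fixed test function, $DU$ is within $O(\delta)$ of $D\ell$, where $a$ and $G$ are regular. So the limit is a viscosity solution of
\[
\bar a^{ij}V_{ij}=0,\qquad V_n=\bar b\cdot D'V,
\]
with constant coefficients. It has universal $C^2$ bounds in $Q_{1/2}$ \cite{LZ}. Add $\delta$ times its linear Taylor polynomial to $\ell$, and correct the normal slope by $o(\delta)$ to make the result compatible. For small $\rho$ this gives a contradiction.

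Now suppose $|D'\ell|=1$ and $\delta_0$ is small. Iterating, we obtain $\osc_{Q_r}(U-\ell_0)\le Cr^{3/2}$ for $r\le1$, where $\ell_0$ is the tangent plane of $U$ at $0$.

\step4 Put $M(R)=\sup_{Q_R}|D'U|$ and normalize $M(1)=1$. For a unit vector $e\in\R^{n-1}$ let $W=|D'U+e|^2$. Then $4-W\ge|D'U-e|^2$ in $Q_1$.

On $\{W>2\}$ we have $|D'U|\ge\sqrt2-1$, and the equation gives $|D^2U|^2\le C\sum_{k<n}|DU_k|^2$. Differentiating the equation and the boundary condition tangentially, we find
\begin{gather*}
a^{ij}W_{ij}=2\sum_{k<n}a^{ij}U_{ki}U_{kj}-a^{ij}_{\xi_m}U_{ij}W_m\ge-C|DW|^2,\\
W_n=DG\cdot D'W\quad\text{on }x_n=0.
\end{gather*}
So for large $N$, Step 1 applies to the supersolution $z=e^{4N}-e^{N\max\{W,3\}}$. Fix a small $\sigma>0$. There are two cases.

\textbf{Case 1:} $|\{|D'U-e|>\sigma\}\cap Q_{1/2}|>\sigma$ for every $e$. Then $W\le4-c(\sigma)$ in $Q_{1/2}$ for every $e$. Hence $M(1/2)\le1-c_0$ for some $c_0=c_0(\sigma)>0$.

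\textbf{Case 2:} this fails for some $e$. Let $V=U-e\cdot x'-G(e)x_n$. Then $|D'V|\le2$ and $\|D'V\|_{L^1(Q_{1/2})}\le C\sigma$. By Steps 2 and 1, $V-V(0)$ is uniformly H\"older continuous in $Q_{1/2}$. By compactness, its oscillation on horizontal slices tends to zero with $\sigma$. By Step 2, so does $\osc_{Q_{1/2}}V$. We fix $\sigma$ so small that Step 3 applies in $Q_{1/2}$.

\step5 Choose $\alpha_*<1/2$ with $2^{\alpha_*}(1-c_0)<1$. If Case 2 occurs at arbitrarily large dyadic scales $R$, then
\[
\osc_{Q_r}(U-\ell_0)\le CM(R)R^{-1/2}r^{3/2}\to0,
\]
so $U=\ell_0$. Otherwise $M(R/2)\le(1-c_0)M(R)$ for all large dyadic $R$. The growth bound then forces $D'U\equiv0$, and Step 2 shows that $U$ is affine.
\end{proof}

\subsection{The elliptic estimate}

\begin{theorem}\label{apriori}
There is $\alpha>0$ with the following property. If $u\in C^{1,\alpha}(\Ob)$ solves
\[
\dv A_\e(Du)=h\ \text{ in }\Omega,\qquad u_\nu=G(x,D_Tu)\ \text{ on }\dO,
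\]
then $\|Du\|_{C^\alpha(\Ob)}\le C$. The constant depends only on $\Omega$, $p$, $\|h\|_\infty$ and the constants in \eqref{G}. In particular it does not depend on $\e$ or $\|u\|_\infty$.
\end{theorem}

\begin{proof}
Take $\alpha<\min\{\alpha_*,\alpha_0,\beta_1,1/(p-1)\}$.

\step1 We show that $[Du]_\alpha\le C(1+\|Du\|_\infty)$. Division of $u$ by $1+\|Du\|_\infty$ preserves the hypotheses, so we may assume $|Du|\le1$.

Suppose that $\Lambda_i=[Du_i]_\alpha\to\infty$. Choose two points at distance $r_i$ that realize half of this seminorm, and let $m_i=\Lambda_ir_i^\alpha\le4$. Then $r_i\to0$ and $r_i^\alpha/m_i\to0$. Let $x_i$ be one of the two points. If $d(x_i)/r_i$ stays bounded, replace $x_i$ by its nearest boundary point and rotate so that $\nu(x_i)=e_n$. Put
\[
U_i(x)=\frac{u_i(x_i+r_ix)-u_i(x_i)}{r_im_i}-b_i\cdot x,\qquad b_i=\frac{Du_i(x_i)}{m_i},\qquad\hat\e_i=\frac{\e_i}{m_i}.
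\]
Then $[DU_i]_\alpha\le1$. A subsequence converges in $C^1_{\rm loc}$ to a non-affine function $U$ on $\R^n$ or on $\overline{\R^n_+}$, with $|DU|\le|x|^\alpha$.

We have $\dv A_{\hat\e_i}(b_i+DU_i)=r_im_i^{1-p}h_i$. If $(b_i,\hat\e_i)$ is bounded, the limit equation is $\dv A_{\hat\e}(b+DU)=0$. Otherwise, subtract $A_{\hat\e_i}(b_i)$ from the flux and divide by $|(b_i,\hat\e_i)|^{p-2}$. The limit is then a homogeneous linear equation with constant coefficients. In both cases the right-hand side is $O(r_im_i^{-\max\{1,p-1\}})$, which tends to zero. On $\R^n$, (F2) or the linear Liouville theorem shows that $U$ is affine, a contradiction.

In the half-space case, \eqref{G} and $r_i^{\beta_1}/m_i\to0$ give $U_n=\tilde G(D'U)$, where
\[
\tilde G(\xi')=\lim_im_i^{-1}\big[G_i(x_i,m_i(b_i'+\xi'))-G_i(x_i,m_ib_i')\big].
\]
If $|b_i'|\to\infty$, then both $\tilde G$ and the equation are linear. If $b_i'\to b'$, we add $b'\cdot x'$ to $U$. In either case $U$ satisfies the hypotheses of Lemma \ref{liou}. The Pucci inequalities follow from the weak comparison principle, and the smoothness on $\{D'U\neq0\}$ follows from (F3). So $U$ is affine, again a contradiction.

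\step2 Suppose that $M_i=\|Du_i\|_\infty\to\infty$. By Step 1, $(u_i-\min u_i)/M_i$ subconverges in $C^1(\Ob)$ to a nonconstant $p$-harmonic function $U$ with $|U_\nu|\le C|D_TU|$. Its maximum is attained on $\dO$, where $D_TU=0$ and hence $U_\nu=0$. This contradicts Hopf's lemma.
\end{proof}

\section{Existence}

For $\tau>0$ we consider the resolvent problem
\begin{equation}\label{E}
u-\tau\big(\dv A_\e(Du)+f(x,u)\big)=k\ \text{ in }\Omega,\qquad u_\nu=G(x,D_Tu)\ \text{ on }\dO.
\end{equation}
Call $\pi$ \emph{smooth} if $\e>0$ and $\phi,\delta\in C^{1,\beta}$. Let $\pi$ be smooth, let $k\in C^\beta(\Ob)$, and fix $l>\max\{2,p'\}$.

For small $d_0$, the function $b=C(d_0-d)_+^l$ has $|\dv A_\e(Db)|$ bounded uniformly in $\e$. For large $C$ it satisfies $b_\nu<-|G(x,0)|$. The maximum principle therefore gives
\begin{equation}\label{C0}
\|u\|_\infty\le\|k\|_\infty+C(1+\tau).
\end{equation}
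Theorem \ref{apriori} and (F3) now bound $u$ in $C^{2,\beta}$, and the linearized oblique problem is invertible. We apply the method of continuity, multiplying $(\phi,\delta,f,k)$ by a factor in $[0,1]$. This gives a unique solution $J_\tau k\in C^{2,\beta}(\Ob)$.

By the maximum principle, $J_\tau$ extends to an order-preserving contraction of $C(\Ob)$. These maps satisfy the resolvent identity, so they are the resolvents of an $m$-accretive operator.

Next we claim that
\begin{equation}\label{dense}
J_\tau k\to k\ \text{ uniformly as }\tau\to0,\ \text{ uniformly in }\pi.
\end{equation}
We may assume that $k$ is smooth. Given $\eta>0$, choose $d_0$ so small that $b=k+2\eta-\eta d/d_0$ has $|Db|\ge1$ in $\{d\le d_0\}$ and $b_\nu<G(x,D_Tb)$. If $d(x_0)\ge d_0$, comparison with $k(x_0)+\eta+C|x-x_0|^l+C'\tau$ in $B_{d_0}(x_0)$ gives $J_\tau k(x_0)\le k(x_0)+\eta+C'\tau$. Comparison with $b+C''\tau$ then gives $J_\tau k\le k+2\eta+C''\tau$ in $\{d\le d_0\}$. The lower bound is symmetric, and \eqref{dense} follows.

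Now let smooth parameters $\pi_i$ converge uniformly to an arbitrary parameter $\pi$. By Theorem \ref{apriori}, the contraction property and the resolvent identity, there is a subsequence along which $J^i_\tau k$ converges for all $\tau$ and $k$. The limits are the resolvents of an $m$-accretive operator $\cA$, which we call a \emph{realization} of $\pi$. It has the following properties.
\begin{itemize}
\item Its domain is dense, by \eqref{dense}, and its resolvents preserve order.
\item $J_\tau k$ solves \eqref{E} and satisfies \eqref{C0} and the estimate of Theorem \ref{apriori}.
\item If $\pi_i\to\pi$, any realizations of $\pi_i$ subconverge in the resolvent sense to a realization of $\pi$. This follows by a diagonal argument.
\end{itemize}

Let $h_0\in\cA u_0$. The iterates $u^j=J_\tau^ju_0$ satisfy $\|u^j-u^{j-1}\|_\infty\le\tau\|h_0\|_\infty$. Thus $\|Du^j\|_{C^\alpha}\le C$ for all $j$ and $\tau$. Letting $\tau\to0$, we see that $u=S(t)u_0$ is a regular solution of \eqref{Ppi} with
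\begin{equation}\label{reg}
|u_t|\le\|h_0\|_\infty,\qquad\|Du(\cdot,t)\|_{C^\alpha}\le C(\|h_0\|_\infty).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $\cA_j^\pm$ be realizations of $(0,\phi,\mp1/j)$. Along a subsequence they converge to realizations $\cA^\pm$ of $(0,\phi,0)$. By density, (F4) and Lemma \ref{stab}, $S^\pm(t)u_0$ are viscosity solutions for every $u_0\in C(\Ob)$.

Let $u$ be any viscosity solution and let $\tilde u_0\in D(\cA_j^+)$. Lemma \ref{strict} gives $u\le S_j^+(t)\tilde u_0+\|u_0-\tilde u_0\|_\infty$. Letting $\tilde u_0\to u_0$ and then $j\to\infty$, and arguing likewise from below, we get
\begin{equation}\label{bracket}
S^-(t)u_0\le u(\cdot,t)\le S^+(t)u_0.
\end{equation}

Now let $u_0$ be admissible. Choose $\e_i\to0$ and smooth $h_i\to\Delta_pu_0$ boundedly and almost everywhere. Solve $\dv A_{\e_i}(Du_0^i)=h_i$ with smooth Dirichlet data that converge to $u_0$ and are bounded in $C^{1,\beta}$. By (F2), the functions $u_0^i\in C^{2,\beta}(\Ob)$ are bounded in $C^{1,\beta'}$ and converge to $u_0$ in $C^1$.

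Take regularizations $\phi_i\to\phi$, and define $\delta_i(x)$ by requiring that $u_0^i$ satisfy the boundary condition for $\pi_i=(\e_i,\phi_i,\delta_i)$. These parameters are smooth. The $\delta_i$ are bounded in a H\"older space and tend to zero uniformly.

The solutions $S_i(t)u_0^i$ satisfy \eqref{reg} uniformly in $i$. So they subconverge to a regular solution of \eqref{P}, which is a viscosity solution by Lemma \ref{stab}. The H\"older continuity of $Du$ in $t$ follows from \eqref{reg} by interpolation.
\end{proof}

\section{Uniqueness}

\subsection{Dependence on the regularization}

\begin{proposition}\label{sens}
Let $q<2(p-1)$ and $\phi\in C^2$. Fix $\tau$ and a smooth $k$. Let $u$ solve \eqref{E} with $\e>0$ and constant $\delta\in[-1,1]$. There is $\theta>0$ such that, for small $\e$,
\[
|\e\,\partial_\e u|+\e^{\max\{1,q\}}|\partial_\delta u|\le C\e^\theta .
\]
The constants depend on $\phi$ only through its $C^{1,1}$ norm and, if $q=0$, through $1-\max|\phi|$.
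\end{proposition}

We first fix notation. We have $u\in C^2(\Ob)\cap C^3(\Omega)$ and $\dv A_\e(Du)=h$, with $|Du|+|h|+|Dh|\le C$.

Extend $\phi$ to $\R^n$ with bounded $C^2$ norm and with $\phi_\nu=0$ on $\dO$. Extend $\nu$ to a field $N\in C^1(\Ob)$, smooth inside, with $|N|\le1$ and $|D^2N|\le Cd^{\beta-1}$. Fix $\kappa\in(1+q/2,p)$ and put
\begin{gather*}
P=I-N\otimes N,\qquad\zeta=PDu,\qquad v=\sqrt{\e^2+|Du|^2},\qquad w=\sqrt{\e^2+|\zeta|^2},\\
\cH=v^{p-2}|D^2u|,\qquad\mathcal E=v^{p-2}|PD^2u|,\\
Q=v^{p-2}w^{\kappa-2}|D\zeta|^2,\qquad\cR=1+v^{p-1}d^{\beta-1}.
\end{gather*}
The equation and the identity $D\zeta=PD^2u+O(v)$ give
\begin{equation}\label{H}
\cH\le C(1+\mathcal E)\le C'(1+v^{p-2}|D\zeta|).
\end{equation}

The linearized operators are
\[
\cL z=\dv(aDz),\quad a=DA_\e(Du)\sim v^{p-2}I,\qquad\cB z=z_\nu-G_{\xi'}\cdot D_Tz.
\]
Since $\cL u_i=h_i$ and $|Da|\le C\cH/v$, every function $\Theta(x,\xi)$, evaluated at $\xi=Du$, satisfies
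\begin{equation}\label{chain}
\cL\Theta=\Theta_{\xi_l\xi_m}a^{ij}u_{li}u_{mj}+a^{ij}\Theta_{x_ix_j}+O\Big(|\Theta_\xi|+\big(|\Theta_{x\xi}|+|\Theta_x|/v\big)\cH\Big).
\end{equation}
We call $\Theta$ \emph{tame} if $|\Theta_\xi|+|\Theta_{x\xi}|+|\Theta_x|/v\le C$ and $v^{p-2}|\Theta_{xx}|\le C\cR$. For tame $\Theta$, all terms in \eqref{chain} except the first are $O(\cH+\cR)$.

On $\dO$ let $\gamma=g_\psi$ and $J=\gamma|D\phi|^2$. Differentiating the boundary condition along the tangent fields $Pe_i$ gives
\begin{equation}\label{Bz}
\cB\zeta=-\gamma D\phi+O(v).
\end{equation}
Here $\gamma\sim v^{1-q}$ if $q>0$, and $0\le\gamma\le Cv$ if $q=0$.

If $q>0$, let $\psi=\delta-\phi$. The function $(|\psi|+|D\phi|^2+\e^{2(p-1)})^{1/2}$ is Lipschitz. The regularized distance to its graph \cite[Ch.~VI]{St} provides a smooth function $\mu$ comparable to it, with $|D\mu|\le C$ and $|D^2\mu|\le C/\mu$. If $q=0$, let $\mu=(|\delta|+\e)^{p-1}$. Put $m=\mu^{1/(p-1)}$.

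Since $q<2(p-1)$, \eqref{g} gives $4v\le C_0\max\{w,m\}$ on $\dO$ for some $C_0$. The same is clear for $q=0$. Let $\mathfrak m$ be a smooth $1$-homogeneous function on $(0,\infty)^3$, comparable to the maximum, and locally independent of any argument smaller than half of the largest one. Define
\[
V=\mathfrak m(v,C_0w,C_0m)\sim v+m.
\]
Near $\dO$, $V$ depends only on $(x,\zeta)$. As a function of $(x,\xi)$ it satisfies
\begin{equation}\label{V}
\begin{gathered}
|V_\xi|+V|V_{\xi\xi}|\le C,\qquad|V_x|+V|V_{x\xi}|\le CV^{2-p},\\
|V_{xx}|\le C(V^{3-2p}+v\,d^{\beta-1}),
\end{gathered}
\end{equation}
and its $\xi$-derivatives vanish unless $V\sim v$.

If $q>0$, then $V^{p-1}\le C(v^{q/2}+|D\phi|)$ on $\dO$. Using also $\kappa-1>q/2$, we obtain for every $q$ under consideration
\begin{equation}\label{key}
(V^{p-1}+w^{\kappa-1})\,\gamma|D\phi|\le C(v+J)\quad\text{on }\dO.
\end{equation}

\begin{lemma}\label{A}
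There is $\Phi\in C^1(\Ob)\cap C^2(\Omega)$ with $|\Phi|\le C$ such that
\[
\cL\Phi\ge Q+\cH^2+\cR-C\ \text{ in }\Omega,\qquad\cB\Phi\ge v+J\ \text{ on }\dO.
\]
\end{lemma}

\begin{proof}
\step1 We have $\cL\zeta=O(\cH+\cR)$, and $w^\kappa$ is a convex function of $\zeta$ with Hessian comparable to $w^{\kappa-2}I$. Hence
\[
\cL w^\kappa\ge cQ-C(\cH+\cR).
\]
If $p\le2$, then $w^{\kappa-2}\ge cv^{p-2}$, so $\cH^2\le C(Q+1)$ by \eqref{H}. In this case we put $H=w^\kappa$.

If $p>2$, let $H_0=w^2V^{p-2}$. It is tame by \eqref{V}. Its $\xi$-Hessian is $2V^{p-2}P^2+O(wv^{p-3})$. By \eqref{H},
\[
\cL H_0\ge c\cH^2-C(w/v)\cH^2-C(\cH+\cR).
\]
Where $w\ge\sigma v$, we have $\cH^2\le C_\sigma(Q+1)$. Taking $\sigma$ small, we put $H=H_0+Kw^\kappa$ with $K$ large. In both cases, \eqref{Bz} and \eqref{key} give
\[
\cL H\ge c(Q+\cH^2)-C\cR,\qquad|\cB H|\le C(v+J).
\]

\step2 Let $X(x,\rho)$ be the mollification of $D\phi$ at scale $\rho$. Then $|X-D\phi|\le C\rho$. The first derivatives of $X$ in $(x,\rho)$ are bounded, and the second derivatives are $O(1/\rho)$. For $0<\sigma_1<1$ set
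\[
\Theta_1=-X(x,\sigma_1V^{p-1})\cdot\zeta.
\]
By \eqref{V}, $\Theta_1$ is tame with constants depending on $\sigma_1$, and $|\Theta_{1,\xi\xi}|\le C\sigma_1v^{p-2}$. On $\dO$, \eqref{Bz} gives $\cB\Theta_1=J+O(v+\sigma_1V^{p-1}\gamma|D\phi|)$. Therefore
\[
|\cL\Theta_1|\le C\sigma_1\cH^2+C_{\sigma_1}(\cH+\cR),\qquad\cB\Theta_1\ge(1-C\sigma_1)J-Cv.
\]

\step3 For small $\sigma_2>0$ let
\[
\Theta_2=v^pF(d/v^{p-1}),\qquad F(s)=(s+s^{1+\beta})\chi(s/\sigma_2).
\]
Then $\cB\Theta_2=v$ and $|\Theta_{2,\xi\xi}|\le C\sigma_2v^{p-2}$. Where $d\le\sigma_2v^{p-1}$, the term with $F''$ gives $a^{ij}\Theta_{2,x_ix_j}\ge c\cR-C$. Elsewhere $\cR\le C_{\sigma_2}$. So, with $c$ independent of $\sigma_2$,
\[
\cL\Theta_2\ge c\cR-C\sigma_2\cH^2-C_{\sigma_2}(\cH+1).
\]
Choose, in this order, $K_1$ large, $\sigma_1$ small, $K_2$ large and $\sigma_2$ small. A large multiple of $H+K_1\Theta_1+K_2\Theta_2$ is the required function.
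\end{proof}

Lemma \ref{A} only yields $|\e\partial_\e u|\le C$. The next lemma gains a power of $\e$.

\begin{lemma}\label{B}
There is $\theta>0$ such that, for small $\e$ and $R=\e^{-\theta}$, some $\Psi\in C^1(\Ob)\cap C^2(\Omega)$ with $|\Psi|\le C$ satisfies
\[
\cL\Psi\ge R(\e/v)^2\cH-C,\qquad\cB\Psi\ge R\e.
\]
\end{lemma}

\begin{proof}
Put $\eta=Du/\e$, $\eta'=\zeta/\e$, $\br=v/\e$ and $s=d/\e^{p-1}$. A quantity is \emph{moderate} if it is $O(R^j)$ with $j=j(p,q)$. Only finitely many such exponents will occur. We choose $\theta$ so small that each of our moderate quantities, multiplied by $\e^{p-\kappa}$, is at most $1$. Note that $p-\kappa<p-1-q/2$.

An error is \emph{harmless} if it is $O(Q+\cH^2+\cR)$ in $\Omega$, or $O(v+J)$ on $\dO$. Harmless errors are removed by adding a multiple of $\Phi$. If $\br$ is moderate, then $v^{p-2}w^{2-\kappa}$ is a moderate multiple of $\e^{p-\kappa}$. Hence
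\begin{equation}\label{harm}
\text{moderate multiples of $\mathcal E^2$ and of $\mathcal E(1+\cH)$ are harmless where $\br$ is moderate.}
\end{equation}
Where $\br\ge R$, the term $R(\e/v)^2\cH$ is harmless. Elsewhere it is at most $1+R^2\cH^2$.

For moderate $T\ge1$ define, in any dimension,
\[
\Gamma_T(y)=T^2\big(\sqrt{T^2+|y|^2}-T\big)\chi(|y|/T'),\qquad T'=T+T^{2/(p-1)}.
\]
Its support and its $C^2$ norm are moderate, and $\Gamma_T(0)=0$, $D\Gamma_T(0)=0$. Moreover,
\begin{equation}\label{Gam}
D^2\Gamma_T\ge\begin{cases}cT\,I,&|y|\le T,\\0,&|y|\le T',\\-C|y|^{p-2}I,&|y|\ge T'.\end{cases}
\end{equation}

\step1 Let $\Theta_3=\e^p\Gamma_T(\eta)(1-\chi(s))$ with $T=CR^{p+2}$. This function vanishes near $\dO$. Where $s\ge2$, \eqref{chain} and \eqref{Gam} give $\cL\Theta_3\ge R^2\cH^2\mathbf 1_{\{\br\le R\}}$ up to harmless errors.

Where $s\le2$, the shortfall is a moderate multiple of $1+\cH^2$, supported where $\br$ is moderate. By \eqref{H} and \eqref{harm}, there is a moderate $T_1$ such that, up to harmless errors,
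\[
\cL\Theta_3\ge R^2\cH^2\mathbf 1_{\{\br\le R\}}-T_1\mathbf 1_{\{s\le2,\ \br\le T_1\}}.
\]

\step2 Let $\Theta_4=\e^pE(s)$ with $E(s)=(3-s)_+^l$. By \eqref{chain}, \eqref{H} and Cauchy's inequality,
\[
\cL\Theta_4\ge c\br^{p-2}E''-C|E'|\big(\br^{p-2}+\e^pv^{p-4}|D\zeta|^2\big).
\]
We have $|E'|\le3E''/(l-1)$ and $\e^pv^{p-4}|D\zeta|^2\le\e^{p-\kappa}Q$. For a large fixed $l$, it follows that
\[
\cL\Theta_4\ge c\br^{p-2}\mathbf 1_{\{s\le2\}}-C\e^{p-\kappa}Q,\qquad|\cB\Theta_4|\le C\e.
\]
So $\Theta_3+T_2\Theta_4$ satisfies the interior inequality, up to harmless errors, for some moderate $T_2$. It remains to gain $T_3\e$ on $\dO$, where $T_3=CT_2+R$, at a harmless cost in $\Omega$.

\step3 Boundary points with $v+J\ge T_3\e$ need no attention. Consider the remaining points. If $q>0$, they satisfy $\mu\le T_4\e^{q/2}$ for a moderate $T_4$, and we put $\omega=\chi(\mu/(T_4\e^{q/2}))$. If $q=0$ and such points exist, then $|\delta|\le CT_3\e$, and we put $\omega=1$. Let
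\[
b=\omega\,\chi(|\eta'|/T_3),\qquad\hat G=G(x,\zeta)/\e,\qquad y=N\cdot\eta-\hat G.
\]
Thus $y=0$ on $\dO$.

For $q>0$ we have $\hat G=g(\sqrt{1+|\eta'|^2},\psi/\e^q)$, with $|\psi|\le C\mu^2$ and $|D\psi|\le C\mu$. So on the support of $b$, the functions $b$ and $\hat G$ are moderate together with two derivatives in $\eta'$. Each of up to two derivatives in $x$ costs a moderate multiple of $\e^{-q/2}$. The same is true for $q=0$.

With moderate $S$ and $T$ to be chosen, define
\[
\Theta_5=\e^p\,b\,F(s,y),\qquad F(s,y)=\Gamma_T(y)+T_3\,s\,\chi(s/S)\chi(|y|).
\]
On $\dO$ we have $F=F_y=0$, so $\cB\Theta_5=T_3\e b$. This is the required gain.

On the support of $\Theta_5$, $\br$ is moderate, because $|\eta|\le|\eta'|+|N\cdot\eta|$. We now go through the terms of \eqref{chain}.
\begin{itemize}
\item Terms with a $\xi$-derivative through $\eta'$ are harmless by \eqref{harm}.
\item Terms with an $x$-derivative other than through $s$ gain a factor $\e^{p-1-q/2}$. So they are harmless. This includes those with $D^2N$, which are $O(\cR)$.
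\item The terms $O(|\Theta_{5,\xi}|)$ and those with $D^2d$ are bounded.
\end{itemize}
Hence, up to harmless errors,
\[
\cL\Theta_5\ge b\Big[F_{yy}\,\mathcal Y-C\br^{p-2}|F_{ss}|-C(|F_s|+|F_{sy}|)\cH\Big],
\]
where
\[
\mathcal Y=\e^{p-2}a^{ij}(D^2u\,N)_i(D^2u\,N)_j,\qquad c\,\cH^2-C\mathcal E^2\le\br^{p-2}\mathcal Y\le C\cH^2.
\]

The second summand of $F$ is supported in $|y|\le2$. There $\br$ has a moderate bound independent of $S$ and $T$. Since $|F_{ss}|\le CT_3/S$, we can choose $S$ so that $\br^{p-2}|F_{ss}|\le1$. The other contributions of this summand are at most $1+T_5\cH^2$, with $T_5$ moderate and independent of $T$. By \eqref{Gam} and \eqref{harm}, the term $\Gamma_T''\mathcal Y$ absorbs them for a large moderate $T$.

Finally, take $T$ much larger than the bounds for $|\eta'|$ and $|\hat G|$. Where $\Gamma_T''<0$ we then have $\br\sim|y|$, so $\Gamma_T''\mathcal Y\ge-C\cH^2$. Thus $\cL\Theta_5$ is bounded below by a harmless term.

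The function $\Psi=\Theta_3+T_2\Theta_4+\Theta_5+C\Phi$ has the stated properties.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sens}}]
By the implicit function theorem, $u$ is differentiable in $(\e,\delta)$. Let $z$ be $\e\partial_\e u$ or $\e^{\max\{1,q\}}\partial_\delta u$. Differentiating \eqref{E} and using \eqref{g}, we get
\[
|\cL z-(\tau^{-1}-f_z)z|\le C(\e/v)^2\cH,\qquad|\cB z|\le C\e.
\]
For large $C_1$, the function $\pm z+C_1\Psi/R$ has $\cB(\pm z+C_1\Psi/R)>0$. So its maximum is attained in $\Omega$. At that point $\pm(\tau^{-1}-f_z)z\le C/R$. Since $\Psi$ is bounded and $f_z\le0$, we conclude that $|z|\le C/R$ everywhere.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By \eqref{bracket}, it suffices to show that $\cA^+=\cA^-$. This holds if \eqref{E}, with $\e=\delta=0$ and smooth $k$, has at most one $C^{1,\alpha}(\Ob)$ solution. By weak comparison, a positive maximum of the difference of two solutions of the interior equation is attained on $\dO$.

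In case (i), take $\phi_i\in C^2$, bounded in $C^{1,1}$, with $\phi_i\to\phi$. Let $u_i^{\e,\delta}$ be the corresponding solutions, and put $\bar\delta=\e^{\max\{1,q\}}$. Integrating Proposition \ref{sens}, first in $\delta$ and then in the regularization parameter, gives
\[
\|u_i^{\e',\pm\bar\delta}-u_i^{\e,0}\|_\infty\le C\e^\theta\qquad\text{for }0<\e'\le\e.
\]
Let $\e'\to0$ and $i\to\infty$ along subsequences. We obtain solutions for the parameters $(0,\phi,\pm\bar\delta)$ that differ by at most $C\e^\theta$. Since $G$ is strictly increasing in $\delta$, every solution for $(0,\phi,0)$ lies between them. Letting $\e\to0$ proves uniqueness.

In cases (ii) and (iii), suppose that $z=u_1-u_2$ has a positive maximum at $x_0\in\dO$. There $D_Tu_1=D_Tu_2$, and hence $Du_1=Du_2$. In case (iii) this vector is nonzero. So near $x_0$ we have $\dv(\bar aDz)\ge z/\tau>0$, with $\bar a$ uniformly elliptic and H\"older continuous. Hopf's lemma for such operators \cite{FG} gives $z_\nu(x_0)<0$, a contradiction.
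\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
Let $u_\tau=J_\tau0$ for a realization of $(0,\phi,0)$. By \eqref{C0}, $u_\tau/\tau$ is bounded as $\tau\to\infty$. So $Du_\tau$ is bounded in $C^\alpha$. Along a subsequence, $u_\tau-\min u_\tau\to W$ and $u_\tau/\tau\to\lambda$, and $W+\lambda t$ is a regular solution. The remaining assertions follow from the contraction property in Theorem \ref{T2}.
\end{proof}

\section{Non-uniqueness}

Throughout this section $p\ne2$, $q>0$ and $q\ne p-1$. We write $B(\xi)=|\xi|^{q-1}\xi_2$ for $\xi\in\R^2$.

\begin{proposition}\label{wz}
There are $\Lambda>1$ and functions $w,z$, smooth in $\overline{\R^2_+}\setminus\{0\}$, such that
\[
w(\Lambda x)=\Lambda^{p'}w(x),\quad z(\Lambda x)=\Lambda^{p'}z(x),\quad\Delta_pw=0,\quad Dw\ne0,\quad z>0,
\]
and
\[
\cL z:=\dv\big(DA_0(Dw)Dz\big)<0\ \text{ for }x_2\ge0,\qquad DB(Dw)\cdot Dz<0\ \text{ for }x_2=0.
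\]
\end{proposition}

We work in the hodograph variables $(s,\omega)$, defined by $Dw=e^s(\cos\omega,\sin\omega)$. Put
\[
\iota=\operatorname{sgn}(p-2),\qquad\vartheta(\omega)=\frac{(q-p+1)\sin\omega\cos\omega}{\cos^2\omega+q\sin^2\omega}.
\]
Define an interior operator and, on a curve $s=S(\omega)$, a boundary operator:
\begin{align*}
\mathcal PZ&=Z_{ss}+(p-2)Z_s+(p-1)Z_{\omega\omega},\\
\mathcal NZ&=(1+\vartheta S')Z_s+(\vartheta-(p-1)S')Z_\omega.
\end{align*}
We shall see that these represent the two linearized operators in Proposition \ref{wz}.

\subsection{A boundary curve with nonzero drift}

\begin{lemma}\label{drift}
There are a smooth $2\pi$-periodic function $S$ and a smooth function $U$ on $\{\iota(S(\omega)-s)\ge0\}$ with the following properties. The derivatives of $U$ are bounded, $U-\omega$ is $2\pi$-periodic in $\omega$, and
\[
\mathcal PU=0,\qquad\iota\,\mathcal NU>0\ \text{ on }s=S(\omega).
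\]
\end{lemma}

\begin{proof}
Let $S_0'=\vartheta/(p-1)$. Then $S_0$ is periodic because $\vartheta$ is odd, and it is nonconstant because $q\ne p-1$. Put $\psi(\omega)=e^{-(p-2)S_0(\omega)}$. Let $Z_1$ be a bounded periodic solution of $\mathcal PZ_1=0$ in $\Sigma_0=\{\iota(S_0-s)>0\}$ with boundary values $\psi$. Its derivatives are bounded.

The equation $\mathcal PZ=0$ is the Euler--Lagrange equation of
\[
\mathcal D(Z)=\iint_{\Sigma_0,\ 0<\omega<2\pi}e^{(p-2)s}\big(Z_s^2+(p-1)Z_\omega^2\big),
\]
and the weight decays exponentially at infinity in $\Sigma_0$. Regard $\psi$ as a function on $\Sigma_0$. It is not a solution, so $\mathcal D(Z_1)<\mathcal D(\psi)$. Green's formula and a direct computation give
\[
\mathcal D(Z_1)=\iota\int_0^{2\pi}\big(Z_{1,s}-(p-1)S_0'Z_{1,\omega}\big)\,d\omega,\qquad
\mathcal D(\psi)=-\iota(p-1)\int_0^{2\pi}S_0'\psi'\,d\omega,
\]
where the derivatives of $Z_1$ are evaluated on $s=S_0(\omega)$. There $\psi'=Z_{1,\omega}+S_0'Z_{1,s}$. Therefore
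\[
I:=\int_0^{2\pi}(1+\vartheta S_0')Z_{1,s}\,d\omega=\iota\big(\mathcal D(Z_1)-\mathcal D(\psi)\big),\qquad\text{so }\ \iota I<0.
\]

Choose a periodic $S_1$ with $(p-1)S_1'=I/(2\pi)-(1+\vartheta S_0')Z_{1,s}$. Adjust its additive constant so that $\iota S_1<0$. For small $\eta>0$ let $S=S_0+\eta S_1$ and $U=\omega-\eta Z_1$. Then $\mathcal NU=-\eta I/(2\pi)+O(\eta^2)$, which has the required sign.
\end{proof}

\subsection{The $p$-harmonic function}
For $\mu>0$ put
\[
\tilde s=s-\frac{\mu\omega}{p-1},\qquad\mathcal T(s,\omega)=\Big(s+\frac{2\pi\mu}{p-1},\ \omega+2\pi\Big).
\]
For $l>\max|S|$, let $\Sigma$ be the strip between the \emph{main curve} $\tilde s=S(\omega)$ and the \emph{far curve} $\tilde s=-\iota l$. It is invariant under $\mathcal T$, and $\overline\Sigma/\mathcal T$ is a compact annulus.

\begin{lemma}\label{hodo}
Given $l_0$, for every small $\mu$ there are $l\ge l_0$ and a $p$-harmonic function $w$, smooth in $\overline{\R^2_+}\setminus\{0\}$, with the following properties. The map $x\mapsto(s,\omega)$ is a diffeomorphism from $\overline{\R^2_+}\setminus\{0\}$ onto $\overline\Sigma$, and dilation by $\Lambda=e^{2\pi\mu}$ corresponds to $\mathcal T$. Moreover $w(\Lambda x)=\Lambda^{p'}w(x)$.
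\end{lemma}

\begin{proof}
Put $\varrho=\cos^2\omega+(p-1)\sin^2\omega$ and $\varkappa=(p-2)\sin\omega\cos\omega$. We construct the inverse map $X=(x,y)$ as a solution of
\begin{equation}\label{sys}
\varrho\,x_\omega=y_s+\varkappa y_\omega,\qquad\varrho\,x_s=\varkappa y_s-(p-1)y_\omega.
\end{equation}
With $e_r=(\cos\omega,\sin\omega)$ and $e_\omega=(-\sin\omega,\cos\omega)$, this system is equivalent to
\begin{equation}\label{sys2}
X_s\cdot e_\omega=X_\omega\cdot e_r,\qquad X_s\cdot e_r=-(p-1)X_\omega\cdot e_\omega.
\end{equation}
Its integrability condition is the uniformly elliptic equation
\[
\dv(MDy)=0,\qquad M=\frac1\varrho\begin{pmatrix}1&\varkappa\\-\varkappa&p-1\end{pmatrix}.
\]

\step1 Let $\lambda(l,\mu)$ be the principal Dirichlet eigenvalue of $-\dv(MD\,\cdot)$ in $\Sigma$, among functions with $y\circ\mathcal T=\Lambda y$. After the substitution $y=e^{\mu\omega}\hat y$, this is an ordinary eigenvalue problem on the compact annulus. So $\lambda$ is continuous in $(l,\mu)$. The maximum principle gives $\lambda(l_0,0)>0$, and hence $\lambda(l_0,\mu)>0$ for small $\mu$.

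If $\lambda(l,\mu)\ge0$, the positive eigenfunction $y$ is a supersolution. Test the inequality over one period with $\eta(\tilde s)^2/y$, where $\eta$ is a cutoff with $|\eta'|\le C/l$ that equals $1$ on the middle half of the strip. Since $Dy/y$ is periodic, we obtain
\[
\iint\eta^2|D\log y|^2\le C/l.
\]
But $\log y$ increases by $2\pi\mu$ along one period of each line $\tilde s=\text{const}$. So the left side is at least $c\mu^2l$. Thus $\lambda(l,\mu)<0$ for large $l$, and $\lambda(l,\mu)=0$ for some $l\ge l_0$.

Let $y>0$ be the corresponding eigenfunction. Define $x$ by \eqref{sys}. Since $\Lambda\ne1$, the additive constant can be chosen so that $X\circ\mathcal T=\Lambda X$.

\step2 The vector field $e^{-\mu\omega}Dy$ is defined on the annulus. By Hopf's lemma it is nonzero and points inward on the boundary. Its interior zeros are isolated and have negative index \cite{HW}. By the Poincar\'e--Hopf theorem there are none. Since
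\[
x_sy_\omega-x_\omega y_s=-\big(y_s^2+(p-1)y_\omega^2\big)/\varrho,
\]
$X$ is a local diffeomorphism up to the boundary.

On each boundary curve, $x$ is strictly monotone and $x\circ\mathcal T=\Lambda x$, so $x\neq0$. Thus $|X|\sim e^{\mu\omega}$, and $X:\overline\Sigma\to\overline{\R^2_+}\setminus\{0\}$ is a proper local homeomorphism. It is therefore a covering of a simply connected set, and hence a diffeomorphism.

By the first equation in \eqref{sys2}, the field $e^se_r$, regarded as a function of $X$, is a gradient $Dw$. By the second equation, $\Delta_pw=0$. The scaling law holds once we normalize $w(0)=0$.
\end{proof}

\subsection{The linearized problem}

\begin{proof}[\textbf{Proof of Proposition \ref{wz}}]
Let $w$ be given by Lemma \ref{hodo}, and write $z=Z(s,\omega)$.

\step1 In the frame $(e_r,e_\omega)$ we have
\[
a=DA_0(Dw)=e^{(p-2)s}\begin{pmatrix}p-1&0\\0&1\end{pmatrix},\qquad
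D^2w=\begin{pmatrix}c_1&c_2\\c_2&-(p-1)c_1\end{pmatrix}.
\]
The rows of $D^2w$ are $e^sDs$ and $e^sD\omega$. Put $j=aDs\cdot Ds>0$. Then $aDs\cdot D\omega=0$ and $aD\omega\cdot D\omega=(p-1)j$. The components of $Dw$ solve the linearized equation, so $\cL e^{s+i\omega}=0$. This gives $\cL s=(p-2)j$ and $\cL\omega=0$. Hence
\begin{equation}\label{LP}
\cL z=j\,\mathcal PZ.
\end{equation}

On a boundary curve of $\Sigma$, with slope $\varsigma=ds/d\omega$, we claim that
\begin{equation}\label{BN}
DB(Dw)\cdot Dz=e^{(q-1)s}\,\frac{\cos^2\omega+q\sin^2\omega}{(1+(p-1)\varsigma^2)\,y_s}\;\mathcal NZ.
\end{equation}
Both sides are linear in $DZ$, so it is enough to check $Z=y$ and $Z=x$. Using $y_\omega=-\varsigma y_s$ and \eqref{sys}, we find
\[
\mathcal Ny=(1+(p-1)\varsigma^2)\,y_s,\qquad\mathcal Nx=\frac{\varkappa+\vartheta}{\varrho}\,\mathcal Ny.
\]
Also $(\cos^2\omega+q\sin^2\omega)(\varkappa+\vartheta)=(q-1)\varrho\sin\omega\cos\omega$. So the right side of \eqref{BN} equals $B_{\xi_2}(Dw)$ for $Z=y$ and $B_{\xi_1}(Dw)$ for $Z=x$, as claimed.

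We have $\iota y_s<0$ on the main curve and $\iota y_s>0$ on the far curve. By \eqref{LP} and \eqref{BN}, it suffices to find $Z>0$ with $Z\circ\mathcal T=\Lambda^{p'}Z$ such that
\[
\mathcal PZ<0\ \text{ in }\overline\Sigma,\qquad\iota\mathcal NZ>0\ \text{ on the main curve},\qquad\iota\mathcal NZ<0\ \text{ on the far curve}.
\]

\step2 With $U$ from Lemma \ref{drift}, put
\[
Z=e^{p'\mu U(\tilde s,\omega)}(1+\mu\sigma E),\qquad E=e^{-(p-2)\tilde s/2}.
\]
Then $Z\circ\mathcal T=\Lambda^{p'}Z$. In $\overline\Sigma$ we have $E\ge c>0$, and on the far curve $E=e^{|p-2|l/2}$. Passing from $s$ to $\tilde s$ changes the coefficients of $\mathcal P$ and $\mathcal N$ by $O(\mu)$. Hence, with constants independent of $l$ and of $\sigma\in(0,1)$,
\begin{align*}
e^{-p'\mu U}\mathcal PZ&=O(\mu^2)+\mu\sigma E\Big(-\frac{(p-2)^2}4+O(\mu)\Big)&&\text{in }\overline\Sigma,\\
e^{-p'\mu U}\mathcal NZ&=\mu\big(p'\mathcal NU+O(\sigma)+O(\mu)\big)&&\text{on the main curve},\\
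e^{-p'\mu U}\mathcal NZ&=O(\mu)+\mu\sigma E\Big(-\frac{p-2}2+O(\mu)\Big)&&\text{on the far curve}.
\end{align*}
Here $\mathcal NU$ is the quantity in Lemma \ref{drift}. Choose first $\sigma$ small, then $l_0$ large, and finally $\mu$ small. All three inequalities then hold.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
By the scaling laws and compactness, we can fix small $\eta,\sigma>0$ such that
\[
\pm\Delta_p(w\pm\eta z)\le-2\sigma\quad\text{in }\overline{\R^2_+}\setminus\{0\}.
\]
We can also arrange that
\[
\pm\Big(|D(w\pm\eta z)|^{q-1}\partial_e(w\pm\eta z)-|Dw|^{q-1}\partial_ew\Big)<0
\]
in a thin double cone around $x_2=0$, for all unit vectors $e$ close to $e_2$.

Let $\Omega=B_1\subset\R^n$; other balls are obtained by scaling. Write $x=(x_1,\bar x)$ and put $Y(x)=(x_1,1-|\bar x|)\in\overline{\R^2_+}$. In $\Ob$, the map $Y$ vanishes exactly on the equator $\Xi=\{x_1=0,\ |\bar x|=1\}$. Near $\Xi$,
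\[
\Delta_p(F\circ Y)=\Big(\Delta_pF-\frac{n-2}{|\bar x|}|DF|^{p-2}F_2\Big)\circ Y.
\]
For $F=w\pm\eta z$, the last term is $O(|Y|)$. On $\dO$ near $\Xi$, we have $Y_2=O(Y_1^2)$, and $\nu$ corresponds to the planar direction $e_2+O(|Y|)$.

Put $W=w\circ Y$. Near $\Xi$ define $\phi=-|DW|^{q-1}W_\nu$, and extend it smoothly to the rest of $\dO$. Then
\[
|D^j\phi|\le C_j|Y|^{\frac q{p-1}-j}\quad\text{near }\Xi,
\]
so $\phi$ has the stated regularity. Let $u_0$ be continuous and equal to $W$ near $\Xi$.

In $O=\{|Y|<r_0\}$, with $r_0$ small, the function
\[
b=(w+\eta z)\circ Y-\sigma t
\]
is a supersolution. On $\dO\cap O$ it satisfies $|Db|^{q-1}b_\nu\le-\phi$. Hence it satisfies the strict boundary inequality of Lemma \ref{strict} for each parameter $(0,\phi,1/j)$.

On $\Ob\cap\partial O$ we have $z\circ Y\ge c>0$. Also $S_j^-(t)u_0$ converges locally uniformly to the continuous function $S^-(t)u_0$. So there is $t_0>0$ such that $S_j^-(t)u_0<b$ on $\Ob\cap\partial O$ for $t\le t_0$ and all large $j$.

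Apply Lemma \ref{strict} to $S_j^-(t)\tilde u_0$ and $b+\|u_0-\tilde u_0\|_\infty$, where $\tilde u_0\in D(\cA_j^-)$. Let $\tilde u_0\to u_0$ and then $j\to\infty$. We obtain $S^-(t)u_0\le b$ in $\Ob\cap O$ for $t\le t_0$. In the same way, $S^+(t)u_0\ge(w-\eta z)\circ Y+\sigma t$. Therefore
\[
S^-(t)u_0\le-\sigma t<\sigma t\le S^+(t)u_0\qquad\text{on }\Xi,\quad0<t\le t_0,
\]
and the two viscosity solutions differ.

If $n=2$, we may instead take $\Omega=B_1(e_2)$, $Y(x)=x$, $u_0=w$, and $\phi=-|Dw|^{q-1}w_\nu$ on all of $\dO$. The same argument applies at the origin. Now $u_0$ is admissible and stationary.
\end{proof}

\end{document}
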